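\documentclass[10pt,english]{article}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Independent Sets in Embedded Graphs with Few Odd Faces\\ by a Fixed-Parameter Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Maximum weight independent set is NP-hard in planar graphs, but becomes easy if every face has even length. We consider the problem in graphs embedded in a surface of Euler genus $g$ with at most $k$ vertex-disjoint odd faces.

We solve it in deterministic time $2^{O((g+k)\log(g+k))}$ times a polynomial of fixed degree, on both orientable and non-orientable surfaces. In particular, the problem is fixed-parameter tractable in the genus plus the odd cycle packing number. In the plane the dependence on $k$ is singly exponential. The same bounds hold for integer programs with two $\pm1$ entries per row.

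The best earlier running time, due to Fiorini, Kober, and McFarland, 2026, is $n^{f(g+k)}$.

We obtain our results by overlaying two solutions and splitting the overlay in a different way, a step that resembles what Bj\"orklund and Husfeldt, 2018, did with perfect matchings to count shortest disjoint paths.
\end{abstract}

\section{Introduction}

In \emph{Maximum weight independent set} we are given a graph $G=(V,E)$ with rational vertex weights, and seek a heaviest set of pairwise non-adjacent vertices. We assume that $G$ is connected and comes with a cellular embedding in a surface. A face is \emph{odd} if its boundary walk has odd length. A graph with few odd faces can be far from bipartite. For instance, the Cartesian product of a triangle and a long path is planar with two odd faces, yet has many disjoint odd cycles.

\begin{figure}[!hb]
\centering
\begin{tikzpicture}[scale=.62]
\tikzstyle{v}=[circle,draw=black,fill=white,inner sep=0pt,minimum size=5pt]
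\tikzstyle{s}=[circle,draw=black,fill=black,inner sep=0pt,minimum size=5pt]
\node[s] (a1) at (90:3) {};
\node[v] (a2) at (210:3) {};
\node[v] (a3) at (330:3) {};
\node[v] (b1) at (90:1.1) {};
\node[s] (b2) at (210:1.1) {};
\node[v] (b3) at (330:1.1) {};
\draw (a3)--(a1)--(a2)--(b2)--(b1)--(a1);
\draw (b2)--(b3);
\draw[ultra thick] (a2)--(a3)--(b3)--(b1);
\draw[dashed,thick,gray] (0,0)--(30:1)--(330:1.9)--(270:1)--(270:2.2);
\end{tikzpicture}
\caption{A maximum independent set (black) in a plane graph with two odd faces. The thick edges have no end in the set. They are crossed by a dual path (dashed) between the odd faces.}
\label{fig: Ex}
\end{figure}

Write $N$ for the bit length of the input. The problem was recently shown to be solvable in polynomial time when the genus and the number of disjoint odd faces are fixed~\cite{FKM26}, with a degree that depends on both. This leaves open whether it is fixed-parameter tractable. We show that it is.

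\begin{theorem}
\label{thm: main}
Let $G$ be embedded in a surface of Euler genus $g$, orientable or not, with at most $k$ pairwise vertex-disjoint odd faces. A maximum weight independent set in $G$ can be found in deterministic time $2^{O(t\log t)}N^{O(1)}$, where $t=g+k+2$.
\end{theorem}

The boundary of an odd face contains an odd cycle. Hence we may take $k$ to be the \emph{odd cycle packing number}, the largest number of vertex-disjoint odd cycles. The embedding then need not be given, since it can be found in fixed-parameter time~\cite{M99}.

\medskip
In the plane, a different algorithm is faster.

\begin{theorem}
\label{thm: planar}
If $G$ is a plane graph with at most $k$ pairwise vertex-disjoint odd faces, a maximum weight independent set can be found in deterministic time $2^{O(k)}N^{O(1)}$. If $G$ has $b$ odd faces in total, time $2^bN^{O(1)}$ suffices.
\end{theorem}

We prove both theorems for the integer programs
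\begin{equation}
\label{eq: ip}
\max\{\,w^Tx : Ax\le c,\ \underline{x}\le x\le\overline{x},\ x\in\ZZ^V\}\,.
\end{equation}
Here $c$, $\underline x$, and $\overline x$ are integral, and $A$ has a row for each edge of a loopless multigraph $G$, with entries $\pm1$ at the two ends and $0$ elsewhere. An edge is \emph{odd} if its two entries are equal. A closed walk or face is odd if it traverses odd edges an odd number of times. Independent sets are given by $x_u+x_v\le1$ and $0\le x\le 1$, where every edge is odd.

The submatrix of an odd cycle has determinant $\pm2$. So if all subdeterminants of $A$ are at most $\Delta$ in absolute value, we can take $k\le\log_2\Delta$. For planar $G$, Thm.~\ref{thm: planar} thus solves \eqref{eq: ip} in time polynomial in both $N$ and $\Delta$. In Sec.~\ref{sec: circ} we also deduce that finding a cheapest integer circulation in a given homology class is fixed-parameter tractable in the genus.

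\medskip
Standard lower bounds show that the dependence on $g$ is optimal up to the logarithm in the exponent.

\begin{theorem}
\label{thm: eth}
Under the Exponential Time Hypothesis, a maximum independent set cannot be found in time $2^{o(g)}N^{O(1)}$ in embedded graphs without odd faces, nor in time $2^{o(\sqrt b)}N^{O(1)}$ in plane graphs with $b$ odd faces.
\end{theorem}

\subsection{Fiorini, Kober, and McFarland's Result}

Fiorini, Kober, and McFarland~\cite{FKM26} solve the problem of Thm.~\ref{thm: main} on $n$ vertices in time $n^{f(g+k)}$ for a computable function $f$, and also treat integer programs. Their theorem extends one of Conforti, Fiorini, Huynh, Joret, and Weltge~\cite{CFHJW20} for graphs of bounded genus and bounded odd cycle packing number.

We start from the viewpoint of~\cite{CFHJW20}, where an independent set is described by its \emph{slack} on the edges. The edges with positive slack form walks in the dual graph, as in figure~\ref{fig: Ex}. A collection of such walks comes from a solution only if it satisfies a few global linear equations, which fix its homology class. The algorithm of~\cite{CFHJW20} records the left-hand sides of these equations as it builds the walks. Each of them ranges over polynomially many integers, so their number appears in the exponent of $n$.

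\subsection{Our Approach}

Bj\"orklund and Husfeldt~\cite{BH18}, following Hirai and Namba~\cite{HN17}, represent paths between a set $Z$ of terminals as the overlay of two perfect matchings, one for a subset $X\subseteq Z$ and one for $Z\setminus X$. Switching edges between the matchings preserves the total weight but changes $X$. This lets them impose a global condition on the paths at a cost exponential only in $|Z|$. Our overlays and switching of slack vectors resemble these operations. They count with Pfaffians, whereas we use flows and only optimise. Counting is \#P-hard here already in planar bipartite graphs~\cite{V01}.

For Thm.~\ref{thm: planar} the terminals are the odd faces. A subset $X$ says at which of them the dual paths start. For the right $X$, an optimal slack vector is the overlay of two vectors that are governed by difference constraints.

For Thm.~\ref{thm: main}, suppose there are $d$ global equations. We show that two slack vectors that violate them by opposite even amounts can be overlaid and split into two vectors that satisfy them. From this we deduce that it is enough to satisfy the equations \emph{modulo $4d$} and \emph{on average}. The residues take $(4d)^d$ values regardless of $n$, and the averages are $d$ constraints in a linear program.

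\subsection{Related Work}

Gerards~\cite{G89} solved the problem in graphs without an odd $K_4$, which include plane graphs with two odd faces, by means of orientations and circulations. The proof of Thm.~\ref{thm: planar} is in the same spirit, and also uses the doubling of variables of Hochbaum, Megiddo, Naor, and Tamir~\cite{HMNT93}.

Artmann, Weismantel, and Zenklusen~\cite{AWZ17} gave a polynomial time algorithm for graphs without two disjoint odd cycles. Fiorini, Joret, Weltge, and Yuditsky~\cite{FJWY} did so for every fixed odd cycle packing number, with no assumption on the genus, and Choi et al.~\cite{CGKMW25} extended this to tree decompositions into such graphs. The degrees of these polynomials depend on the parameter. We do not settle whether the problem is fixed-parameter tractable in the odd cycle packing number alone.

Bell and Shapiro~\cite{BS77} showed that the duality gap of an integer program can be closed by imposing congruences in a large enough finite group. Convexity of integer programs on residue classes of right-hand sides appears in the work of Eisenbrand and Rothvoss~\cite{ER25}, and of Lassota and Ligthart~\cite{LL25} on matchings. Our contribution is that for slack vectors a group of order $2(4d)^d$ is enough. The geometric fact used in Lemma~\ref{lem: jensen} is a version of a theorem of Powers and Reznick~\cite{PR21} on mediated simplices.

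The preparatory Lemmas~\ref{lem: sub}--\ref{lem: h} follow known lines~\cite{NT75,FHRV07,CFHJW20,FJWY}. We prove them in the form we need.

\section{Algorithmic Results}

This section establishes Thm.~\ref{thm: main} and~\ref{thm: planar} for the programs \eqref{eq: ip}.

\subsection{Notation}

An embedding of a connected multigraph $H$ is given by a rotation system with edge signatures~\cite{MT01}. Every edge occurs twice in the facial walks, and we call these occurrences its \emph{sides}. If $H$ has $n$ vertices, $m$ edges, and $F$ faces, its Euler genus is $g(H)=2-n+m-F$. We write $b(H)$ for the number of odd faces. A connected subgraph is embedded by restricting the rotations and signatures.

By Euler's formula, a simple graph on $n$ vertices drawn without crossings in a surface of Euler genus $g$ has at most $3(n+g)$ edges, and at most $2(n+g)$ if it is bipartite.

We write $\mathbf 1$ for the all-ones vector, $\mathbf 1_e$ for a unit vector, and $\ZZ_q$ for the integers modulo $q$.

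\subsection{Odd Faces of Subgraphs}

In the following lemma, loops are allowed and the edges may be declared odd or even arbitrarily.

\begin{lemma}
\label{lem: sub}
If $H$ is a connected subgraph of a connected embedded graph $G$, then $g(H)\le g(G)$ and $g(H)+b(H)\le g(G)+b(G)$.
\end{lemma}
\begin{proof}
Extend a spanning tree of $H$ to a spanning tree $T$ of $G$. We reach $H$ by first deleting the edges outside $H\cup T$, none of which is a bridge, and then deleting leaves. Deleting a leaf changes neither $g$ nor $b$.

Consider the deletion of an edge that is not a bridge. If its sides are on different faces, these merge and their parities add, so $g$ is unchanged and $b$ does not grow. Otherwise its face is replaced by one or two faces. In the first case $g$ drops by $1$ and $b$ is unchanged. In the second, $g$ drops by $2$ and $b$ grows by at most $2$.
\end{proof}

\begin{lemma}
\label{lem: hit}
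Let $G$ have Euler genus $g$ and at most $k$ pairwise vertex-disjoint odd faces. In polynomial time we can find a set $W$ of at most $24k+g$ vertices such that every connected subgraph $H$ of $G-W$ has $g(H)+b(H)\le 24k+2g$.
\end{lemma}
\begin{proof}
We first construct a set $W$ that meets every odd face. Start with $W=\emptyset$, and let $O$ denote the set of odd faces that $W$ does not yet meet. While $|O|>g$, do the following.

Choose an inclusion-minimal vertex set $Y$ such that any two faces of $O$ that share a vertex share one in $Y$. The incidence graph between $O$ and $Y$ can be drawn in the surface. By minimality, the vertices of $Y$ have degree at least $2$ in it, and no two of degree $2$ have the same neighbours. Those of degree $2$ therefore correspond to the edges of a simple graph on $O$, and account for at most $6(|O|+g)$ incidences. If the other vertices of $Y$ account for $I$ incidences, then there are at most $I/3$ of them, so $I\le2(|O|+I/3+g)$ and $I\le 6(|O|+g)$. In total there are fewer than $24|O|$ incidences, and some face $f\in O$ has at most $23$ vertices in $Y$. Add these and one arbitrary vertex of $f$ to $W$.

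After this round, $W$ meets $f$ and every odd face that shares a vertex with $f$. Hence the faces $f$ of different rounds are disjoint, and there are at most $k$ rounds. Finally add one vertex from each of the at most $g$ remaining faces.

Now consider the graph whose nodes are the faces of $G$ and whose edges are the duals of the edges incident with $W$. The faces around a vertex of $W$ lie in one component, so at most $|W|$ components contain odd faces. Changing the parity of an edge between two different faces changes the parity of both. Working from the leaves of a spanning tree of each such component, we can change parities so that at most one of its faces is odd. Then at most $|W|$ faces are odd, and no edge of $G-W$ has been changed. Apply Lemma~\ref{lem: sub}.
\end{proof}

\subsection{Reduction from Integer Programs to Slack Vectors}

The \emph{slack problem} is given by a connected loopless multigraph $H$ that contains an odd cycle, a matrix $B$ with entries $\pm1$ at the ends of each edge as above, and rational edge costs $\lambda\ge0$. It is
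\begin{equation}
\label{eq: slack}
\min\{\,\lambda^Ty : y=\tfrac12B\sigma,\ y\ge0,\ \text{every entry of $\sigma$ is an odd integer}\}\,.
\end{equation}
If \eqref{eq: slack} is feasible, it has an optimal solution with all $\sigma_v=\pm1$ and hence all $y_e\in\{0,1\}$. To see this, replace each $\sigma_v$ by its sign. For $e=uv$, the odd numbers $B_{eu}\sigma_u$ and $B_{ev}\sigma_v$ are not both negative, so the new $y_e$ is $0$ or $1$. It is $1$ only if both are positive, and then the old $y_e$ was at least $1$.

Suppose the linear relaxation of \eqref{eq: ip} is feasible, and let $x^*$ be an optimal vertex. In a nonsingular system of tight constraints, each connected component is a tree with one bound or a graph whose only cycle is odd. Hence $2x^*$ is integral. Let $U$ be the set of vertices where $x^*$ is not integral. Since $c$ is integral, an edge that is tight at $x^*$ has both ends or no end in $U$. Let $G^*$ be the graph on $U$ formed by the tight edges, and let $B$ be the restriction of $-A$ to $G^*$.

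Every component of $G^*$ contains an odd cycle. Otherwise $B$ would have a $\pm1$ kernel vector on that component, and $x^*$ could be moved in both directions along it. Finally, let $\lambda\ge0$ be the multipliers of the rows of $A$ in an optimal dual solution.

\begin{lemma}
\label{lem: round}
The program \eqref{eq: ip} is feasible if and only if the slack problem on every component of $G^*$ is feasible. If $\sigma\in\{\pm1\}^U$ is optimal on every component, then adding $\sigma/2$ to $x^*$ on $U$ gives an optimal solution to \eqref{eq: ip}.
\end{lemma}
\begin{proof}
By complementary slackness, $\lambda$ vanishes on the edges that are not tight, and $w=A^T\lambda+\nu$, where $\nu_v>0$ only if $x_v^*=\overline x_v$ and $\nu_v<0$ only if $x^*_v=\underline x_v$. In particular $\nu$ vanishes on $U$. For every $x$,
\begin{equation}
\label{eq: loss}
w^T(x^*-x)=\lambda^T(c-Ax)+\nu^T(x^*-x)\,.
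\end{equation}

Let $x$ be feasible for \eqref{eq: ip}, and let $\sigma=2(x-x^*)$ on $U$. Its entries are odd, and $c-Ax=\frac12B\sigma$ on the edges of $G^*$. So $\sigma$ is feasible for the slack problems. All terms on the right of \eqref{eq: loss} are non-negative, so its total cost is at most $w^T(x^*-x)$.

Conversely, let $\sigma\in\{\pm1\}^U$ be feasible, and let $x$ be $x^*$ with $\sigma/2$ added on $U$. It is integral, respects the bounds, and satisfies the rows of $G^*$. Any other edge with $j$ ends in $U$ has slack at least $j/2$ at $x^*$, and loses at most $j/2$. So $x$ is feasible, and by \eqref{eq: loss} the total cost of $\sigma$ equals $w^T(x^*-x)$.
\end{proof}

\subsection{Reduction from Slack Vectors to a Linear Program}
\label{sec: lp}

Fix a slack problem on an embedded graph $H=(V,E)$ with $n$ vertices and $m$ edges. Put $L=B\ZZ^V$ and $y^\circ=\frac12B\mathbf 1\in\ZZ^E$. The feasible vectors $y$ are the non-negative members of $y^\circ+L$.

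Let $v_0,e_1,v_1,\ldots,e_r,v_r=v_0$ be the walk of a face $f$. We would like signs $s_1,\ldots,s_r\in\{\pm1\}$ on its sides such that
\begin{equation}
\label{eq: signs}
s_iB_{e_iv_i}+s_{i+1}B_{e_{i+1}v_i}=0\qquad\text{for all $i$ modulo $r$}.
\end{equation}
They exist exactly when $\prod_i(-B_{e_iv_{i-1}}B_{e_iv_i})=1$, that is, when $f$ is even. Fix such signs for every even face $f$, and define $(\partial y)_f=\sum_is_iy_{e_i}$. By \eqref{eq: signs} we have $\partial B=0$. Hence the lattice
\[
\Lambda=\{y\in\ZZ^E:\partial y=0\}
\]
contains $L$ and $y^\circ$. The next lemma says that few further conditions are needed to describe $y^\circ+L$.

\begin{lemma}
\label{lem: h}
In polynomial time we can compute an integer $d<g(H)+b(H)$ and a homomorphism $h=(h_0,h_1)\colon\ZZ^E\to\ZZ_2\times\ZZ^d$ whose restriction to $\Lambda$ is onto, has kernel $L$, and maps $y^\circ$ to $(1,0)$.
\end{lemma}
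\begin{proof}
Suppose $Bx$ is integral for a rational vector $x$. Modulo $1$, the value of $x$ is preserved along even edges and negated along odd edges. Since $H$ is connected and has an odd cycle, $x$ is congruent to $0$ or to $\frac12\mathbf 1$. The same argument shows that $Bx=0$ implies $x=0$. So $L$ has rank $n$, and the torsion subgroup of $\Lambda/L$ has order $2$ and is generated by $y^\circ$.

Consider a linear dependency among the rows of $\partial$, and give the odd faces the coefficient $0$. Two different faces that share an edge have coefficients of the same absolute value. The dual graph is connected, so a dependency that vanishes on one face vanishes everywhere. Thus $\partial$ has rank at least $F-b(H)-1$, and $\Lambda/L$ has rank
\[
d\le m-(F-b(H)-1)-n=g(H)+b(H)-1\,.
\]
This gives a map from $\Lambda$ onto $\ZZ_2\times\ZZ^d$ as required. As the kernel of an integer matrix, $\Lambda$ is a direct summand of $\ZZ^E$, so the map extends to $\ZZ^E$. All of this can be read from Smith normal forms, which are computable in polynomial time together with their transformation matrices~\cite{KB79}.
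\end{proof}

We now come to the switching argument. When $y'$ and $y''$ are $0/1$ vectors, it redistributes the edges of their overlay between two new edge sets.

\begin{lemma}
\label{lem: switch}
Let $y',y'',z\in\ZZ^E$ satisfy $y'-y''\in4z+L$. There are $y^+,y^-\in y''+2z+L$ such that $y^++y^-=y'+y''$, and both $y^+_e$ and $y_e^-$ lie between $y'_e$ and $y''_e$ for every edge $e$.
\end{lemma}
\begin{proof}
Write $y'-y''=4z+Ba$ with $a\in\ZZ^V$. Let $\varepsilon_v$ be $0,1,0,-1$ when $a_v$ is congruent to $0,1,2,3$ modulo $4$, respectively. Define
\[
y^\pm=\frac{y'+y''\pm B\varepsilon}2=y''+2z+B\,\frac{a\pm\varepsilon}2\,.
\]
Since $a\equiv\varepsilon\pmod 2$, both vectors belong to $y''+2z+L$, and they have the stated sum.

It remains to show that $|(B\varepsilon)_e|\le|y'_e-y''_e|$ for every edge $e=uv$. The two sides have the same parity and the left is at most $2$, so we only need to consider $y'_e=y''_e$. In that case $B_{eu}a_u\equiv-B_{ev}a_v\pmod4$. Negating a residue modulo $4$ negates the corresponding value of $\varepsilon$. Hence $B_{eu}\varepsilon_u=-B_{ev}\varepsilon_v$, and $(B\varepsilon)_e=0$.
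\end{proof}

Switching averages two vectors. To average many, with arbitrary weights, we use the following.

\begin{lemma}
\label{lem: jensen}
Let $\psi\colon\ZZ^d\to\mathbf R$ satisfy $2\psi(p)\le\psi(p+q)+\psi(p-q)$ for all $p,q\in\ZZ^d$. If $0=\sum_j\mu_jp_j$ is a convex combination of finitely many points $p_j\in2d\,\ZZ^d$, then $\psi(0)\le\sum_j\mu_j\psi(p_j)$.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. The coefficient vectors $\mu$ that represent $0$ form a polytope, and we may replace $\mu$ by a vertex that minimises $\sum_j\mu_j\psi(p_j)$. The points in its support, say $p_0,\ldots,p_r$, are affinely independent, so $r\le d$. Let $S$ be the simplex they span.

We claim that for every $p\in S\cap\ZZ^d$ other than a vertex there is a nonzero $q\in\ZZ^d$ with $p\pm q\in S$. Write $p=\frac1{2d}\sum_i\xi_ip_i$ with $\xi_i\ge0$ and $\sum_i\xi_i=2d$. If $\xi_i,\xi_j\ge1$ for some $i\ne j$, take $q=(p_i-p_j)/(2d)$. Otherwise all coefficients but one, say $\xi_0$, are less than $1$, so $\xi_0\ge d$. Take $q=p-p_0$. Then $p-q=p_0$, and $p+q$ has the non-negative coefficients $2\xi_0-2d,2\xi_1,\ldots,2\xi_r$. This proves the claim.

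Let $\ell$ be the affine function on $S$ that agrees with $\psi$ at the vertices. Among the maximisers of $\psi-\ell$ on the finite set $S\cap\ZZ^d$, choose $p$ of largest Euclidean norm. If $p$ is not a vertex, take $q$ from the claim. By the hypothesis on $\psi$, both $p+q$ and $p-q$ are maximisers, and one of them has larger norm than $p$, a contradiction. So $p$ is a vertex and the maximum is $0$. Hence $\psi(0)\le\ell(0)=\sum_j\mu_j\psi(p_j)$.
\end{proof}

By Lemma~\ref{lem: h}, a non-negative $y\in\Lambda$ is feasible for the slack problem exactly when $h(y)=(1,0)$. Call a non-negative $y\in\Lambda$ a \emph{near-solution} if $h_0(y)=1$ and $h_1(y)\in4d\,\ZZ^d$. The algorithm rests on the next lemma.

\begin{lemma}
\label{lem: main}
Let $y^1,\ldots,y^r$ be near-solutions, and let $\mu_1,\ldots,\mu_r\ge0$ have sum $1$ and satisfy $\sum_j\mu_jh_1(y^j)=0$. Then the slack problem has a feasible solution of cost at most $C=\sum_j\mu_j\lambda^Ty^j$.
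\end{lemma}
\begin{proof}
Choose an integer $K>C$, and extend the cost to all of $\ZZ^E$ by
\[
\kappa(y)=\sum_{e\in E}\max\{\lambda_ey_e,\,-Ky_e\}\,.
\]
Each term is non-negative and convex in $y_e$. For $p\in\ZZ^d$ let
\[
\psi(p)=\min\{\kappa(y):y\in\Lambda,\ h(y)=(1,2p)\}\,.
\]
The set is non-empty by Lemma~\ref{lem: h}. The minimum is attained because the values of $\kappa$ have a common denominator.

Let $y'$ and $y''$ attain $\psi(p+q)$ and $\psi(p-q)$, and choose $z\in\Lambda$ with $h(z)=(0,q)$. Then $h(y'-y''-4z)=0$, so $y'-y''\in4z+L$. The vectors $y^\pm$ of Lemma~\ref{lem: switch} lie in $\Lambda$ and have $h(y^\pm)=h(y''+2z)=(1,2p)$. By convexity of each term of $\kappa$,
\[
2\psi(p)\le\kappa(y^+)+\kappa(y^-)\le\kappa(y')+\kappa(y'')=\psi(p+q)+\psi(p-q)\,.
\]
We can therefore apply Lemma~\ref{lem: jensen} to the points $p_j=\frac12h_1(y^j)\in2d\,\ZZ^d$. Since $\psi(p_j)\le\lambda^Ty^j$, it gives $\psi(0)\le C<K$. A vector that attains $\psi(0)$ thus has no negative entry. It is feasible and costs at most $C$.
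\end{proof}

It remains to generate near-solutions. Let $\Gamma=\ZZ_2\times(\ZZ_{4d})^d$, which is $\ZZ_2$ if $d=0$, and let $\bar h\colon\ZZ^E\to\Gamma$ be the reduction of $h$. We build an acyclic digraph $D$. Its nodes are a sink and the triples $(i,\delta,\gamma)$, where $0\le i\le m$, $\gamma\in\Gamma$, and $\delta$ is an integer vector on the even faces with $\|\delta\|_1\le2$. For each $e\in E$ there is an arc labelled $e$,
\[
(i,\delta,\gamma)\longrightarrow\bigl(i+1,\ \delta+\partial\mathbf 1_e,\ \gamma+\bar h(\mathbf 1_e)\bigr)\,,
\]
whenever both triples are nodes. Every node $(i,0,(1,0))$ has an unlabelled arc to the sink. The source is $(0,0,0)$.

For a flow in $D$, let $\bar y_e$ be the total flow on the arcs labelled $e$. Extending $h_1$ linearly to $\mathbf R^E$, we consider the linear program
\begin{equation}
\label{eq: lp}
\text{minimise $\lambda^T\bar y$ over the unit source--sink flows in $D$ with $h_1(\bar y)=0$.}
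\end{equation}

\begin{lemma}
\label{lem: lp}
The linear program \eqref{eq: lp} is feasible if and only if the slack problem is, and they have the same optimal value.
\end{lemma}
\begin{proof}
Counting the labels on a source--sink path gives a near-solution. A unit flow in an acyclic digraph is a convex combination of source--sink paths. So by Lemma~\ref{lem: main}, if \eqref{eq: lp} has a solution of value $C$, the slack problem has one of cost at most $C$.

Conversely, let $y\in\{0,1\}^E$ be optimal for the slack problem, and consider the sides of the edges with $y_e=1$. Since $\partial y=0$, each even face has equally many such sides of sign $+1$ and of sign $-1$. Pair them within each even face so that partners have opposite signs. Every edge has two sides, so the pairing arranges the edges into cycles and chains, where the chains end in sides on odd faces.

List the edges one cycle or chain at a time, each in its natural order. In any prefix of this list, the contributions to $\partial$ cancel in pairs, except for at most two sides of the current cycle or chain. The list has at most $m$ entries, and $h(y)=(1,0)$. So it is the label sequence of a source--sink path, and the unit flow along this path is feasible for \eqref{eq: lp} with value $\lambda^Ty$.
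\end{proof}

We can read an optimal $\sigma$ from the value of \eqref{eq: lp}. Scale $\lambda$ to integers, number the edges $0,\ldots,m-1$, and replace $\lambda_e$ by $2^m\lambda_e+2^e$. The new slack problem has an optimal solution with $\sigma\in\{\pm1\}^V$ and $y\in\{0,1\}^E$, which is also optimal for the old costs. The last $m$ bits of the optimal value are the entries of $y$, and $\sigma$ is the unique solution to $B\sigma=2y$.

\subsection{Algorithm}
\label{sec: alg}

A choice in row 3 is abandoned as soon as one of its programs turns out to be infeasible.

\begin{enumerate}
\item Compute the set $W$ of Lemma~\ref{lem: hit}.
\item Find an optimal vertex $\hat x$ of the linear relaxation of \eqref{eq: ip}, or stop if it is infeasible.
\item For each choice of $x_v\in\{\lfloor\hat x_v\rfloor,\lceil\hat x_v\rceil\}$ for all $v\in W$,
\item \hspace{5mm} Substitute these values, obtaining a program of the form \eqref{eq: ip} on $G-W$.
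\item \hspace{5mm} Compute $x^*$, $G^*$, and $\lambda$ for this program.
\item \hspace{5mm} For each component $H$ of $G^*$,
\item \hspace{10mm} Construct $h$ and $D$, and obtain an optimal $\sigma$ on $H$ from \eqref{eq: lp}.
\item \hspace{5mm} Record the solution given by Lemma~\ref{lem: round}, together with the values on $W$.
\item Return the best recorded solution, or report that there is none.
\end{enumerate}

\subsection{Correctness and Runtime Analysis}

By Lemma~\ref{lem: round}, if \eqref{eq: ip} is feasible then some optimal solution is a rounding of $\hat x$, so it agrees with one of the choices in row 3. In row 4, an edge with both ends in $W$ is checked directly, and an edge with one end in $W$ becomes an integral bound on its other end. By Lemmas~\ref{lem: round} and~\ref{lem: lp}, rows 5--8 solve the resulting program.

There are at most $2^{24k+g}$ choices. Each $H$ is a connected subgraph of $G-W$, so $d<24k+2g$ by Lemmas~\ref{lem: hit} and~\ref{lem: h}. There are $O(m^2)$ vectors $\delta$, so $D$ has $O(m^3|\Gamma|)$ nodes and $O(m^4|\Gamma|)$ arcs, where $|\Gamma|=2^{O(t\log t)}$. The coefficients of \eqref{eq: lp} have $N^{O(1)}$ bits. Linear programs can be solved in polynomial time~\cite{S86}, so the total time is $2^{O(t\log t)}N^{O(1)}$. This proves Thm.~\ref{thm: main}.

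\subsection{Planar Graphs}

For Thm.~\ref{thm: planar} we replace row 7 by the following.

\begin{lemma}
\label{lem: planar}
The slack problem on a plane graph $H$ can be solved in time $2^{b(H)}N^{O(1)}$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of odd faces. Orient the edges arbitrarily. For an edge $e=(u,v)$ we abbreviate $\alpha=B_{eu}$ and $\beta=B_{ev}$. The \emph{face sum} of $\theta\in\mathbf R^E$ at a face is obtained by walking around the face with the face on the left, adding $\theta_e$ for forward edges and subtracting it for backward edges. Call $\theta$ \emph{admissible} if $\theta_e\in\ZZ+(\alpha+\beta)/4$ for every edge.

For admissible $\theta$, let $P(\theta)$ be the following program. It has variables $\pi(v,s)\in\ZZ+s/4$ for each vertex $v$ and $s=\pm1$. It minimises $\lambda^T(y'+y'')$ subject to
\[
y'_e=\pi(u,\alpha)-\pi(v,-\beta)+\theta_e\ge0\,,\qquad
y''_e=\pi(v,\beta)-\pi(u,-\alpha)-\theta_e\ge0
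\]
for every $e=(u,v)$. In the integer variables $\pi(v,s)-s/4$, these are difference constraints with integral right-hand sides. The system is totally unimodular, so $P(\theta)$ can be solved in polynomial time. Every solution gives odd integers $\sigma_v=2(\pi(v,1)-\pi(v,-1))$ with $\frac12B\sigma=y'+y''\ge0$. This is a solution to the slack problem of the same cost.

Fix a spanning tree $T$. For each $X\subseteq Z$ with $|X|=|Z|/2$, let $\theta^X$ be the vector that equals $(\alpha+\beta)/4$ on $T$ and has face sums $\frac12$ on $X$, $-\frac12$ on $Z\setminus X$, and $0$ on the even faces. It exists and is unique, because the prescribed sums add up to $0$ and the edges outside $T$ form a spanning tree of the dual. The algorithm solves $P(\theta^X)$ for every admissible $\theta^X$ and returns the signs of the best $\sigma$ found. We must show that some $X$ attains the optimum.

Let $\sigma\in\{\pm1\}^V$ and $y\in\{0,1\}^E$ be optimal. Then $(-1)^{y_e}=-\alpha\beta\sigma_u\sigma_v$. Multiplying around a face, we see that it has an odd number of sides with $y_e=1$ exactly when it is in $Z$. So the duals of the edges with $y_e=1$ decompose into cycles and $|Z|/2$ paths that pair up $Z$. Direct each of these, and let $X$ be the set of faces where the paths start. Put $o_e=1$ if the dual of $e$ is directed from the left of $e$ to its right, $o_e=-1$ if it is directed the other way, and $o_e=0$ if $y_e=0$. The face sums of $o$ are $1$ on $X$, $-1$ on $Z\setminus X$, and $0$ elsewhere. Define
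\[
r_v=\frac{1-\sigma_v}4\,,\qquad
\pi(v,s)=\frac{s\sigma_v}4+r_v\in\ZZ+\frac s4\,,\qquad
\theta_e=r_v-r_u+\frac{o_e}2\,.
\]
Substituting gives $y'=(y+o)/2$ and $y''=(y-o)/2$, which are $0/1$ vectors with overlay $y$. Since $y'$ is integral, $\theta$ is admissible. Thus $\pi$ is a solution to $P(\theta)$ of cost $\lambda^Ty$.

The vectors $\theta$ and $\theta^X$ have the same face sums. As $H$ is plane, there is a function $\rho$ on the vertices with $\theta_e-\theta^X_e=\rho_v-\rho_u$ for every $e=(u,v)$. These differences are integers on $T$, so we may take $\rho$ to be integral. Hence $\theta^X$ is admissible, and $\pi(v,s)-\rho_v$ is a solution to $P(\theta^X)$ with the same $y'$ and $y''$.
\end{proof}

For a plane graph $G$, every $H$ in row 6 is plane by Lemma~\ref{lem: sub} and has $b(H)\le24k$ by Lemma~\ref{lem: hit}. The total time is $2^{48k}N^{O(1)}$. If $G$ has $b$ odd faces we can instead take $W=\emptyset$, and then $b(H)\le b$ by Lemma~\ref{lem: sub}. This proves Thm.~\ref{thm: planar}.

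\subsection{Homologous Circulations}
\label{sec: circ}

Consider a digraph cellularly embedded in a surface of Euler genus $g$, with non-negative arc costs and an integer circulation $z$. Choose a direction for each facial walk $f$, and let $\chi_f$ be its signed incidence vector. We ask for a cheapest non-negative circulation of the form $z+\sum_fx_f\chi_f$ with integral $x$. Morell, Seidel, and Weltge~\cite{MSW21} showed that this problem is strongly NP-hard on non-orientable surfaces, and solvable in polynomial time for fixed $g$. Our algorithm solves it in time $2^{O(t\log t)}N^{O(1)}$ with $t=g+2$.

Indeed, each side of an arc contributes a term $\pm x_f$ to the value on that arc. Call the dual edge odd if the two signs are equal. A face of the dual is a vertex of the digraph, and at each corner of this vertex a facial walk enters and leaves. Giving heads the sign $+1$ and tails the sign $-1$ therefore satisfies \eqref{eq: signs}, so all faces of the dual are even.

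Non-negativity on an arc between two different faces is a row as in \eqref{eq: ip}. For a dual loop it involves one variable with coefficient $0$ or $\pm2$, so it can be checked directly or rounded to an integral bound. By Lemma~\ref{lem: sub}, deleting the loops leaves a graph whose genus and number of odd faces add up to at most $g$. The objective is bounded, so we may add bounds of polynomial bit length on all variables~\cite{S86} and apply the algorithm of Sec.~\ref{sec: alg}.

\section{Hardness Result}

We derive Thm.~\ref{thm: eth} from two standard consequences of the Exponential Time Hypothesis~\cite[Ch.~14]{CFK15}. A maximum independent set cannot be found in time $2^{o(n+m)}$ in connected graphs with $n$ vertices and $m$ edges, nor in time $2^{o(\sqrt n)}$ in connected planar graphs. We also need a classical fact about embeddings.

\begin{lemma}
\label{lem: oneface}
Every connected graph has an embedding with exactly one face, and one can be found in polynomial time.
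\end{lemma}
\begin{proof}
Any embedding of a spanning tree has one face. Insert the other edges one at a time, each between two corners of the only face. One of the two signatures of the new edge splits this face, and the other leaves a single face. Choose the latter.
\end{proof}

The single face has the even length $2m$, and the Euler genus is $m-n+1$. An algorithm with running time $2^{o(g)}N^{O(1)}$ for embeddings without odd faces would thus solve the general problem in time $2^{o(n+m)}$. A simple plane graph has at most $2n$ faces, so time $2^{o(\sqrt b)}N^{O(1)}$ would solve the planar problem in time $2^{o(\sqrt n)}$. This proves Thm.~\ref{thm: eth}.

\end{document}
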